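# Sharp large deviations for the general stochastic rumour model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebensztayn, Machado and Rodríguez proved a law of large numbers and a central limit theorem for the final outcome of a general rumour model, under a restriction $0\le\theta\le1$ on the stifling rates. We prove a large deviation principle, with an explicit rate function, for all parameters for which the rumour stops almost surely. We also determine the individual probabilities with relative error $O(1/N)$ in a region that always contains the typical outcome. For the Daley–Kendall model this region contains every positive final proportion. Consequences include a local limit theorem, the optimal rate in the central limit theorem, and moderate deviations. When stifling between spreaders is strong, the rate function has a third-order phase transition.

## 1. The model and previous results

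In the model of [7], the numbers $(X,U,Y)$ of ignorants, uninterested individuals and spreaders start at $(N,0,1)$. The jumps $(-1,0,1)$, $(-1,1,0)$, $(0,0,-1)$, $(0,0,-2)$ have respective rates
$$\lambda\delta XY,\quad \lambda(1-\delta)XY,\quad \lambda\theta_2Y(Y-1)+\lambda\gamma Y(N+1-X-Y),\quad \lambda\theta_1\tbinom Y2 .$$
We assume only
$$\lambda,\gamma>0,\qquad 0<\delta\le1,\qquad \theta_1,\theta_2\ge0,\qquad\theta_1+\theta_2>0 .$$
The last condition is necessary for almost sure termination. Put $\theta=\theta_1+\theta_2-\gamma$. With $\gamma=\delta=1$, the choices $(\theta_1,\theta_2)=(1,0),(0,1),(2,0)$ give the Daley–Kendall model [2], the Maki–Thompson model [9] and Hayes' model (see [7]).

Set $V=N-X$, $W=Y-1$, $a=\theta_1/2$, $b=\theta_2$. As in [7], divide all rates by $\lambda Y$, which does not change the final state. Then $S=(V,W,U)$ starts at $0$ and moves as follows.

| jump | rate |
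|---|---|
| $e_1=(1,1,0)$ | $\delta(N-V)$ |
| $e_2=(1,0,1)$ | $(1-\delta)(N-V)$ |
| $e_3=(0,-1,0)$ | $bW+\gamma(V-W)$ |
| $e_4=(0,-2,0)$ | $aW$ |

The chain stops at the time $\tau$ when $W=-1$. It makes at most $2N+1$ jumps. Before $\tau$ its total rate lies between $c_0N$ and $CN$, where $c_0=\min(1,\gamma,a+b)$. Throughout, $c$ and $C$ are positive constants that may change from line to line.

**Best previous results.**

- For $0\le\theta\le1$, [7] proves a law of large numbers and a central limit theorem for $(V_\tau,U_\tau)$, without a rate. This extends work of Sudbury [12], Watson [14] and Pittel [11]. The same restriction on $\theta$ appears in the recent study [8] of the rumour's peak. Pearce [10] studied exact generating functions for finite $N$.
- For the Maki–Thompson model, Lebensztayn [6] proved a large deviation principle (LDP) and asymptotics of point probabilities with relative error $o(1)$.
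- For the same model, Wang and Yang [13] proved a moderate deviation principle.

Both [6] and [13] use an exact formula special to the Maki–Thompson model. Large and moderate deviations for variants without such a formula are raised as a question in [13]. To my knowledge, no LDP or local limit theorem was known even for the Daley–Kendall model.

We combine exponential tilting with a local limit theorem, in the manner of Bahadur and Ranga Rao [1]. Hamiltonian paths like ours appear in WKB calculations for epidemics [5]. The main work is to prove that our paths are globally optimal under the constraint $W\ge0$, and to prove a local limit theorem at the absorbing boundary.

## 2. Results

Fix $r\in\mathbb R$ and put $q=(1-\delta)e^r$. Define
$$g(\sigma)=1+\gamma(\sigma-1),\qquad k(\sigma)=a(\sigma^2-1)+(b-\gamma)(\sigma-1),$$
$$D(\sigma)=1+\gamma-2(a+b)+2b\sigma+(2a+\gamma q/\delta)\sigma^2 .$$

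A *control* is a positive, continuous, piecewise $C^1$ function $s\mapsto\sigma_s$ with
$$\mu:=\sigma'/\sigma-k(\sigma)\ge0 .$$
It is *free* if $\mu=0$. A control determines functions $n,p,m$ and a *path* $\xi_s=(v_s,y_s,u_s)$ with $\xi_0=0$ by
$$\begin{gathered}n'=-g(\sigma)n,\qquad p=\delta n/\sigma,\qquad m=p+qn,\qquad m_0=1,\\ v'=m,\qquad u'=qn,\qquad y'=p-\sigma\big(by+\gamma(v-y)\big)-2a\sigma^2y .\end{gathered}\tag{1}$$

An *extremal* is a control on an interval $[0,T]$ of one of two types.

- **Regular type.** The control is free, $T$ is the first positive zero of $y$, and $y'_T<0$.
- **Boundary type.** The control is free until the first positive zero $T_c\le T$ of $y$, where $y'_{T_c}=0$. On $[T_c,T]$ it satisfies $\mu=-D(\sigma)/2$.

**Proposition 1.** For each $v\in(0,1]$ and $r\in\mathbb R$ there is exactly one extremal with $v_T=v$. The value $u(v,r):=u_T$ is continuous in $r$. There is $v_c(r)\in(0,1]$ such that the extremal is regular for $v<v_c(r)$ and of boundary type for $v>v_c(r)$.

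For this extremal, set
$$J(v,r)=(1-v)\log(1-v)+T+v\log n_T .$$

**Theorem 2 (large deviations).** $V_\tau/N$ satisfies the LDP on $[0,1]$ with speed $N$ and rate function $I(v)=J(v,0)$, where $I(0)=0$. If $\delta<1$, then $(V_\tau,U_\tau)/N$ satisfies the LDP on $\{0\le u\le v\le1\}$ with rate function
$$I(v,u)=\sup_r\{J(v,r)+ru\},\qquad I(0,0)=0 .$$

Let $G(t,\psi,r)=\log(v_t/n_t)$, computed for the free control on $[0,t]$ with terminal value $\sigma_t=e^{-\psi}$. Explicitly,
$$e^{G}=\int_0^t\Big(\frac{\delta}{\check\sigma_s}+q\Big)\exp\Big(\int_0^sg(\check\sigma)\Big)ds,\qquad \check\sigma'=-\check\sigma k(\check\sigma),\quad\check\sigma_0=e^{-\psi}.\tag{2}$$
Call $(v,r)$ regular if its extremal is regular. Put
$$\mathcal R_1=\{v:(v,0)\text{ regular}\},\qquad \mathcal R_2=\{(v,u(v,r)):(v,r)\text{ regular}\}.$$

**Theorem 3 (sharp asymptotics).** The set $\mathcal R_1$ is open in $(0,1]$. Uniformly for $v=j/N$ in its compact subsets, with $r=0$,
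$$\mathbb P(V_\tau=j)=\binom Nj e^{jG-NT}\frac{\gamma(1-\varrho)}{\sqrt{|\det\nabla^2_{t,\psi}G|}}\,\big(1+O(N^{-1})\big).$$
If $\delta<1$, then $\mathcal R_2$ is open in $\{0<u<v\le1\}$, and each of its points determines $r$. Uniformly for $(v,u)=(j,l)/N$ in its compact subsets,
$$\mathbb P(V_\tau=j,U_\tau=l)=\binom Nj e^{jG-NT-rl}\frac{\gamma(1-\varrho)}{\sqrt{2\pi j\,|\det\nabla^2_{t,\psi,r}G|}}\,\big(1+O(N^{-1})\big).$$
Here $T$ and $\varrho=p_T/(\gamma\sigma_Tv)\in(0,1)$ come from the extremal for $(v,r)$. The function $G$ and its Hessians are evaluated at $(T,-\log\sigma_T,r)$, where the Hessians are nonsingular.

**Theorem 4 (phases).** Write $v_c=v_c(0)$.

1. If $\theta_1+2\theta_2\le1+\gamma$ or $\theta\le\frac12$, every extremal with $v\le1$ is regular. Then $\mathcal R_1=(0,1]$ and, for $\delta<1$, $\mathcal R_2=\{0<u<v\le1\}$. Also, $\mathcal R_1=(0,1]$ whenever $\theta\le(1+\sqrt\delta)/2$.
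2. For fixed $\gamma,\delta$ and all sufficiently large $\theta_1+\theta_2$, we have $v_c<1$.
3. If $v_c<1$, then $I(v)$ is analytic on $(0,v_c)$ and on $(v_c,1)$. At $v_c$ it is $C^2$ but not $C^3$.

Part 1 covers the Daley–Kendall, Maki–Thompson and Hayes models. For $v>v_c$ we obtain the exponential rate but no prefactor.

**Example.** For the Daley–Kendall model, the rate function is
$$I(v)=(1-v)\log(1-v)+v\log\frac{m(1-m)}v+2\log\Big(1+\frac vm\Big)-\frac{2v}{m+v},\tag{3}$$
where $m$ is the unique root in $(0,1)$ of
$$m+2v-(m+v)^2=m(1-m)\,e^{2v/(m+v)}.\tag{4}$$

For $r=0$, the control $\sigma\equiv1$ gives the fluid limit of [7]:
$$v_s=1-e^{-s},\qquad u_s=(1-\delta)v_s,\qquad y'=(\gamma+\delta)e^{-s}-\gamma-\theta y .$$
This is always a regular extremal. Let $v_\infty<1$ be its final value of $v$. If $\delta<1$, put $Z=(V_\tau,U_\tau)$, $z_\infty=(v_\infty,(1-\delta)v_\infty)$ and $d_0=2$. If $\delta=1$, put $Z=V_\tau$, $z_\infty=v_\infty$ and $d_0=1$.

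**Corollary 5 (Gaussian approximation).** The Hessian $\nabla^2I(z_\infty)$ is positive definite. Let $\Sigma$ be its inverse, let $\phi$ be the $\mathcal N(0,\Sigma)$ density, and write $w=(z-Nz_\infty)/\sqrt N$ for $z\in\mathbb Z^{d_0}$.

1. For some $\varepsilon>0$, uniformly in $|w|\le\varepsilon\sqrt N$,
$$\mathbb P(Z=z)=N^{-d_0/2}\phi(w)\exp O\big((1+|w|^3)/\sqrt N\big).$$
2. We have $\sum_z|\mathbb P(Z=z)-N^{-d_0/2}\phi(w)|=O(N^{-1/2})$. The Kolmogorov distance between $(Z-Nz_\infty)/\sqrt N$ and $\mathcal N(0,\Sigma)$ has exact order $N^{-1/2}$.
3. Let $b_N\to\infty$ with $b_N=o(\sqrt N)$. Conditionally on $V_\tau\ge Nv_\infty/2$, the variable $(Z-Nz_\infty)/(b_N\sqrt N)$ satisfies the LDP with speed $b_N^2$ and rate $\frac12w^{\mathsf T}\Sigma^{-1}w$. Without conditioning, this holds if and only if $b_N^2=o(\log N)$.

Part 2 sharpens the limit theorems of [7] and removes the restriction on $\theta$. Part 3 extends [13], where the condition $b_N^2=o(\log N)$ was identified for the Maki–Thompson model.

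## 3. Extremals

### 3.1 Identities

Put $F=p-\gamma\sigma v$ and $h(\sigma)=g(\sigma)+\delta k(\sigma)/(\delta+q\sigma)$. Note that $D=g+2k+\gamma\sigma(1+q\sigma/\delta)$. For any control, (1) gives
$$y'=F-\sigma k'(\sigma)y,\qquad F'=(k+\mu)F-(D+2\mu)p,\qquad m'=-hm-\mu p,\tag{5}$$
and $(m+gv+ky)'=-\mu y'$. Hence, if $\mu y'\equiv0$,
$$m+gv+ky=1.\tag{6}$$

The function $h$ is a convex combination of $g$ and $g+k=1+(\sigma-1)(a\sigma+a+b)$. Therefore
$$h<1\quad(\sigma<1),\qquad h\ge1+c_0(\sigma-1)\quad(\sigma\ge1).\tag{7}$$
Along a free control, $\sigma$ is monotone, and both $k(\sigma)$ and $\sigma-1$ keep their signs.

Suppose that (6) holds, $y\ge0$ and $v\le1$ on $[0,t]$. Then $z=v-y$ satisfies $z'=qn+\sigma(by+\gamma z)+2a\sigma^2y$, so $z\ge0$. By (6),
$$(v+z)'\ge m+\sigma(by+\gamma z)+a\sigma^2y=1-v+(a+b)y+\gamma z\ge c_0 .$$
Since $v+z\le2$, it follows that
$$t\le2/c_0.\tag{8}$$

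**Lemma 6.** Suppose $y'_{T_c}=0$ at the first positive zero $T_c$ of a free path. Then $\sigma_0<1$, $k(\sigma_0)<0$ and $y''_{T_c}>0$, and the free path has $y>0$ at all later times.

The continuation with $\mu=-D/2$ exists for all $s\ge T_c$. It satisfies $F=y=0$ and
$$D=2k+1/v<0.\tag{9}$$
In particular $\mu>0$ and $k<0$ there, and (6) holds on every extremal.

*Proof.* We have $F_0>0$ and $F_{T_c}=0$. By the first equation in (5), $F$ is negative somewhere in between. The derivative of $Fe^{-\int k}$ has the sign of $-D(\sigma_s)$. So $D(\sigma_s)$ is positive at some time and negative at a later time.

Now $D$ is strictly increasing and $D(1)>0$. Thus $\sigma$ decreases through a root $\sigma_*<1$ of $D$ before $T_c$, and $k(\sigma_*)<0$. After that $D<0$ along the free control, and (5) gives the assertions about the free path.

The continuation solves $\sigma'/\sigma=k-D/2$. The right side is negative at $\sigma_*$, so $\sigma$ stays in $(0,\sigma_*)$. By (5), $F=y=0$. Then (6) reads $1/v=g+\gamma\sigma(1+q\sigma/\delta)$, which gives (9). ∎

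### 3.2 The derivatives of $G$

We work in dimension $d=3$ (only when $\delta<1$), or in dimension $d=2$ by deleting the last coordinate. Let $G''$ denote $\nabla^2_{\psi,r}G$ when $d=3$ and $G_{\psi\psi}$ when $d=2$.

For a control and $\xi=(v,y,u)$, define
$$\rho_1=p_s,\quad\rho_2=qn_s,\quad\rho_3=\sigma_s(by+\gamma(v-y)),\quad\rho_4=a\sigma_s^2y .\tag{10}$$
Then $\xi_s'=\sum_i\rho_i(s,\xi_s)e_i$. The $\rho_i$ are affine in $\xi$, so we can write
$$H(s,\xi,\alpha)=\sum_i\rho_i(s,\xi)(e^{\alpha\cdot e_i}-1)=H_0(s,\alpha)+\xi\cdot H_1(s,\alpha).$$
For small $\alpha\in\mathbb C^d$, let
$$\alpha_s'=-H_1(s,\alpha_s),\qquad\alpha_t=\alpha,\qquad K_t(\alpha)=\int_0^tH_0(s,\alpha_s)\,ds.\tag{11}$$
Differentiating $s\mapsto K_s(\alpha_s)$ gives
$$\partial_tK_t(\alpha)=H(t,\nabla K_t(\alpha),\alpha).\tag{12}$$
Differentiating (12) at $\alpha=0$ shows that $\nabla K_t(0)=\xi_t$. It also shows that $\Gamma_t=\nabla^2K_t(0)$ solves
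$$\Gamma'=A\Gamma+\Gamma A^{\mathsf T}+\sum_i\rho_i(t,\xi_t)e_ie_i^{\mathsf T},\qquad\Gamma_0=0,\qquad A=\sum_ie_i(\nabla_\xi\rho_i)^{\mathsf T}.$$

Suppose $y>0$ on $(0,t)$. Then $v-y>0$ there, so all $\rho_i$ are nonnegative along the path and $\rho_1,\rho_3>0$. If $d=3$, also $\rho_2>0$. The jumps with these positive rates generate $\mathbb Z^d$. In particular $\Gamma_t$ is positive definite.

**Lemma 7.** For a free control on $[0,t]$,
$$(G_t,G_\psi,G_r)=(1,y_t,u_t)/v_t,\qquad \det\Gamma_t=v_t^d\det G''.$$
If $y>0$ on $(0,t)$, then $G''$ is positive definite.

*Proof.* By (2), $\partial_te^G=m_0/n_t$, which gives the formula for $G_t$.

Write $\alpha_s=(\alpha^1_s,\alpha^2_s,\alpha^3_s)$. The differential equation in (11) says that $\alpha^3$ is constant, that $\tilde\sigma=\sigma e^{-\alpha^2}$ is free, and that $\tilde n=ne^{\alpha^1}$ solves $\tilde n'=-g(\tilde\sigma)\tilde n$. Also $H_0=\tilde n(\delta/\tilde\sigma+qe^{\alpha^3})-m$. Hence
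$$K_t(\alpha)=v_t\Big(e^{\alpha^1+G(t,\psi+\alpha^2,r+\alpha^3)-G(t,\psi,r)}-1\Big).$$
The first derivatives at $0$ give $G_\psi$ and $G_r$. The second derivatives show that $(\Gamma_t)_{11}=v_t$ and that the Schur complement of this entry is $v_tG''$. ∎

Near a regular extremal, with $r$ fixed, let $\beta(t)$ be the local minimum of $G(t,\cdot,r)$. It is analytic by the implicit function theorem, and $\beta'(T)=1/v_T$.

### 3.3 Global optimality

**Lemma 8.** Fix an extremal with $v_T=v\le1$. For every $t>0$ one can choose a control on $[0,t]$, equal to the extremal when $t=T$, such that:

- the terminal value $\sigma_t$ and $\bar\beta(t):=\log(v_t/n_t)$ are continuous in $t$;
- $t-v\bar\beta(t)$ has its unique minimum at $T$.

If the extremal is regular, then $\beta''(T)<0$.

*Proof. Case $k(\sigma_0)\le0$.* Then $k\le0$ along the whole extremal. Extend it by $\sigma_s=\sigma_T$ for $s>T$, which is allowed because $\mu=-k\ge0$. Use the restrictions of this one control.

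We have $\bar\beta'(t)=(m_t+g(\sigma_t)v_t)/v_t$. For $t<T$, (6) gives $\bar\beta'(t)\ge1/v_t>1/v$. For $t>T$ the numerator stays equal to $1$, so $\bar\beta'(t)=1/v_t<1/v$.

In the regular case, $\beta\le\bar\beta$ just to the left of $T$, with equality at $T$. There $\bar\beta'(t)\ge1/v+c(T-t)$, and so $\beta''(T)\le-c$.

*Case $k(\sigma_0)>0$.* By Lemma 6 the extremal is regular. Use the free controls with the fixed terminal value $\sigma_T=e^{-\psi}$, so that $\bar\beta(t)=G(t,\psi,r)$. In (2), $\check\sigma$ is decreasing and exists for all time. Put $B=e^{\bar\beta}$ and $R=B'/B$. Then
$$B''=h(\check\sigma)B',\qquad R'=R\,(h(\check\sigma)-R),\qquad R(T)=1/v\ge1 .$$

If $\sigma_T<1$, then (7) gives $R'<0$ whenever $R\ge1$.

If $\sigma_T>1$, write
$$h(\sigma)=g(\sigma)+\frac{\delta(\sigma-1)}{\delta+q\sigma}\big(\theta+a(\sigma-1)\big).$$
This is strictly increasing on $\{\sigma>1,\ k>0\}$. So $h(\check\sigma_t)$ decreases, and $B'(t)>\int_0^th(\check\sigma)B'\ge h(\check\sigma_t)B(t)$. Thus $R'<0$ everywhere.

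In either situation $R$ crosses the level $1/v$ only at $T$, and does so downwards. Finally, $\beta\le\bar\beta$ near $T$ with equality at $T$, so $\beta''(T)\le R'(T)<0$. ∎

### 3.4 Proof of Proposition 1

Let $\mathcal O$ be the set of $\sigma_0$ whose free path has a first positive zero $T$, with $v_T\le1$.

*Large $\sigma_0$.* For $\sigma_0\ge1$ we have $\sigma'\ge-\gamma\sigma(\sigma-1)$. Comparison with the logistic equation, together with (5) and (7), gives
$$m_s\le e^{-s}\big(\sigma_0-(\sigma_0-1)e^{-\gamma s}\big)^{-c_0/\gamma}.$$
So $v_s<1$, and $\sup_sv_s\to0$ as $\sigma_0\to\infty$. If $y$ had no positive zero, then either $\sigma$ would blow up, contradicting (6), or the path would contradict (8). Thus $[1,\infty)\subset\mathcal O$. By Lemma 6 these extremals are regular.

*Small $\sigma_0$.* On $[0,2/c_0]$ we have $\sigma=O(\sigma_0)$, $p\ge c$ and $m\le C$. Hence $F>0$ on this interval, and $y$ has no positive zero in it. By (8), $\inf\mathcal O>0$.

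The set $\mathcal O$ is closed. This follows from (8), continuous dependence on $\sigma_0$, and $y'_0>0$, which keeps the zeros away from time $0$.

*Local structure.* Let $\sigma_0\in\mathcal O$. At fixed $T$ we have $\partial\psi/\partial\sigma_0<0$, so Lemma 7 gives $\partial y_T/\partial\sigma_0<0$.

If the zero is simple, it persists as the first zero and $dT/d\sigma_0<0$. Since $v_T=1/\beta'(T)$, Lemma 8 gives $dv_T/d\sigma_0<0$.

If the zero is not simple, apply Lemma 6. A slightly smaller $\sigma_0$ has $y>0$ on $(0,2/c_0]$, so it is not in $\mathcal O$. The value $\sigma_0+\varepsilon$ has a simple first zero at $T-(c+o(1))\sqrt\varepsilon$, and hence a smaller $v_T$.

Thus $\mathcal O$ contains a right neighbourhood of each of its points, and so $\mathcal O=[\sigma_c,\infty)$. Only $\sigma_c$ can give a zero that is not simple. The map $\sigma_0\mapsto v_T$ is a decreasing homeomorphism onto some interval $(0,v_c(r)]$.

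If the zero at $\sigma_c$ is simple, minimality of $\sigma_c$ forces $v_c(r)=1$. Otherwise $v_s$ increases strictly along the continuation of Lemma 6, and reaches $1$ by (8). This proves existence and uniqueness.

*Continuity.* Let $r_i\to r$ with $v$ fixed. The bounds above on $\sigma_0$ and $T$ are locally uniform in $r$. Pass to a subsequence on which the type is constant and the initial values, first zeros and durations converge.

The limiting free path is nonnegative up to the limit of the first zeros, and vanishes there. By Lemma 6 it has no earlier positive zero. For boundary type, the condition $y'_{T_c}=0$ and the continuation also pass to the limit. The limit is therefore the unique extremal for $(v,r)$, and $u(v,r_i)\to u(v,r)$. ∎

## 4. Proof of the large deviation principle

### 4.1 Change of measure

Given a control and $L>0$, let $\mathbb Q$ be the law of the chain started at $0$ with rates $R_i(s,S)=L\rho_i(s,S/L)$, stopped when $W=-1$. Write $(N)_V=N!/(N-V)!$. On paths up to time $t<\tau$ with $S_t=(V,W,U)$ and $V\le N$,
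$$\frac{d\mathbb P}{d\mathbb Q}=\frac{(N)_V}{(Ln_t)^V}\,\sigma_t^{W}\exp\Big(-rU-Nt+Lv_t-\int_0^t\mu_sW_s\,ds\Big).\tag{13}$$

To see this, note that the ratios of the $\mathbb Q$-rates to the $\mathbb P$-rates are
$$\frac L{N-V}\frac n\sigma,\qquad\frac{Le^r}{N-V}\,n,\qquad\sigma,\qquad\sigma^2 .$$
Apart from $L/(N-V)$ and $e^r$, these are the factors by which $n_s^{V_s}\sigma_s^{-W_s}$ jumps. The product of those factors along the path is
$$n_t^V\sigma_t^{-W}\exp\int_0^t\big(gV_s+(k+\mu)W_s\big)ds .$$
The total $\mathbb Q$-rate minus the total $\mathbb P$-rate is $Lm_s-N+gV_s+kW_s$. Combining these gives (13).

With $V=j$ and $L=j/v_t$, Stirling's formula gives
$$\frac{(N)_j\,e^{Lv_t}}{(Ln_t)^j}=\binom Nj\sqrt{2\pi j}\,\Big(\frac{v_t}{n_t}\Big)^j\big(1+O(1/j)\big).\tag{14}$$

The next lemma applies to $\mathbb Q$, to $\mathbb Q$ with a nonnegative continuous function of time added to $\rho_1$, and to $\mathbb P$ with $L=N$. In each case $\xi$ is the solution of the corresponding drift equation.

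**Lemma 9.** Fix $t,\eta>0$.

(a) The probability that $|S_s/L-\xi_s|>\eta$ for some $s\le t\wedge\tau$ is $O(e^{-cL})$.

(b) If $y>0$ on $(0,t]$, then the probability that $\tau\le t$ is $O(1/L)$.

*Proof.* (a) This is the standard fluid estimate (cf. [3]). Until the chain leaves the tube, its jumps are bounded and its total rate is $O(L)$. For any $\eta'>0$, the exponential martingale inequality bounds the compensated process by $\eta'L$, except with probability $O(e^{-cL})$. The drift is affine, so Gronwall's inequality applies.

(b) While $s$ and $V/L$ are small, $e_1$ has rate at least $cL$, and $e_3,e_4$ have rates at most $CV$. So for small $\varepsilon>0$, the process $\exp(-W+\varepsilon V+\varepsilon Ls)$ is a supermartingale during this initial period.

The absorption rate is at most $CV\mathbf 1_{W\le1}\le C'e^{-W+\varepsilon V}$. Absorption during the initial period therefore has probability at most $C'\int_0^\infty e^{-\varepsilon Ls}ds=O(1/L)$. Later absorption before time $t$ is covered by (a). ∎

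### 4.2 Upper bound

**Lemma 10.** Let $j/N\to v\in(0,1]$ and $r\in\mathbb R$, and let $T$ be the duration of the extremal for $(v,r)$. For $\eta\ge0$,
$$\limsup\frac1N\log\mathbb E\big[e^{rU_\tau};\,V_\tau=j,\ |\tau-T|\ge\eta\big]\le-J(v,r).$$
The inequality is strict if $\eta>0$.

*Proof.* We have $e^{rU}\le e^{|r|N}$ and
$$\mathbb P(V_\tau=j,\ \tau\le t_0)\le\tbinom Njt_0^j,\qquad\mathbb P(\tau\ge t_1)\le2^{2N+1}e^{-c_0Nt_1/2}.$$
So we may restrict $\tau$ to a compact interval $[t_0,t_1]\subset(0,\infty)$.

Absorption occurs only from $W\le1$, and at rate at most $CN$. For each $t$, apply (13) and (14) with the control of Lemma 8, using $\mu W\ge0$. The remaining expectation is at most
$$CN^{3/2}\binom Nj\int_{[t_0,t_1]\cap\{|t-T|\ge\eta\}}e^{j\bar\beta(t)-Nt}\,dt .$$
Since
$$J(v,r)=v\log v+(1-v)\log(1-v)+T-v\bar\beta(T),\tag{15}$$
Lemma 8 finishes the proof. ∎

### 4.3 Lower bound

Consider an unabsorbed state with $U\le l$ and $V-U\le j-l$, where $1\le j\le N$, and $l=0$ if $\delta=1$. Put $i=j-V$. From this state, the probability that $(V_\tau,U_\tau)=(j,l)$ is at least
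$$\frac{c^i\,i!}{N^i}\Big(\frac{cj}N\Big)^{W+i+1}.\tag{16}$$
Indeed, first make the required $i$ jumps of types $e_1,e_2$. Then make only jumps of types $e_3,e_4$, which at each step has probability at least $cj/N$.

**Lemma 11.** Let $j\le N$, $j/N\to v\in(0,1]$ and $l/N\to u=u(v,r)$, with $l=0$ if $\delta=1$. Then
$$\liminf\frac1N\log\mathbb P(V_\tau=j,U_\tau=l)\ge-J(v,r)-ru .$$

*Proof.* Use the extremal for $(v,r)$, with $L=N$. Obtain $\mathbb Q^\varepsilon$ from $\mathbb Q$ by adding $\varepsilon e^{\Lambda s}$ to $\rho_1$, where $\Lambda=\gamma\max\sigma$. The fluid path changes by $O(\varepsilon)$. The changes satisfy
$$\Delta v=\varepsilon(e^{\Lambda s}-1)/\Lambda,\qquad(\Delta y)'\ge\varepsilon-\sigma k'(\sigma)\Delta y .$$
So the new $y$ is positive on $(0,T]$.

Let $t=T-\sqrt\varepsilon$. By Lemma 9, with $\mathbb Q^\varepsilon$-probability tending to $1$, we have $\tau>t$ and $\sup_{s\le t}|S_s/N-\xi_s|\le C\varepsilon$. For small $\varepsilon$ and large $N$, the following hold on this event:

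- $U_t\le l$ and $V_t-U_t\le j-l$;
- $j-V_t$ and $W_t$ are $O(\sqrt\varepsilon N)$;
- $\log(d\mathbb Q/d\mathbb Q^\varepsilon)=O(\varepsilon N)$;
- $\int_0^t\mu W=O(\varepsilon N)$, because $\mu y\equiv0$.

By (13) and Stirling's formula, the event has $\mathbb P$-probability at least $\exp(-N[J(v,r)+ru+o_\varepsilon(1)])$. Completing the path by (16) costs a further factor $e^{-o_\varepsilon(1)N}$. Let $\varepsilon\to0$. ∎

### 4.4 Proof of Theorem 2

Let $\delta<1$ and $v>0$. By (16), $\mathbb P(V_\tau=j,U_\tau=l)\ge e^{-CN}$ whenever $0\le l\le j$ and $1\le j\le N$. Lemma 10 then gives $J(v,r)+ru'\le C$ for all $r$ and all $u'\in[0,v]$. Lemma 11 gives $J(v,r)+ru(v,r)\ge0$. Hence
$$r\,(u'-u(v,r))\le C .$$
So $u(v,r)$ tends to $0$ as $r\to-\infty$ and to $v$ as $r\to+\infty$. By continuity,
$$u(v,\cdot)\text{ maps }\mathbb R\text{ onto }(0,v).\tag{17}$$

On a compact space, the LDP follows once the upper and lower exponential rates of small balls around each point both tend to $-I$ at that point [4, Theorem 4.1.11]. There are only $O(N^2)$ possible outcomes, so bounds on point probabilities along convergent sequences suffice.

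Lemma 10 gives the upper bound for $v>0$. Lemma 11 and (17) give the matching lower bound for $0<u<v$. It extends to $u\in\{0,v\}$ because $I(v,\cdot)$ is convex, bounded and lower semicontinuous on $[0,v]$, hence continuous. At the origin, use
$$\mathbb P(V_\tau=1)\ge cN^{-3},\tag{18}$$
which follows from (16).

For $V_\tau/N$ alone, and any $\delta$, use the same two lemmas with $r=0$. ∎

The proof also shows that, for $\delta<1$,
$$I(v,u(v,r))=J(v,r)+ru(v,r).\tag{19}$$

## 5. A local limit theorem at the absorbing boundary

Let $f(s,S)=\mathbb Q(\tau>s,\ S_s=S)$ and $\mathcal A_s=(2\pi L)^{-d/2}(\det\Gamma_s)^{-1/2}$.

**Proposition 12.** Take a free control whose path has a simple first positive zero at $t$. Put $\varrho=p_t/(\gamma\sigma_tv_t)$, which is less than $1$ because $F_t<0$. If $L\xi_t\in\mathbb Z^d$, then for $w\in\{0,1\}$,
$$f(t,\,L\xi_t-we_3)=\mathcal A_t\big(1-\varrho^{w+1}+O(1/L)\big).$$
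The estimate is locally uniform in $(\sigma_0,r)$.

*Proof.* Fix $s_0<t$ close to $t$, as specified in Step 3. All constants below can be chosen locally uniformly in $(\sigma_0,r)$.

**Step 1: an approximate solution that ignores the boundary.** Take $\varepsilon$ so small that $\operatorname{Re}K_s(\mathrm i\omega)\le-c|\omega|^2$ for $s\in[s_0,t]$ and $\omega\in[-\varepsilon,\varepsilon]^d$. Define
$$\hat f(s,S)=(2\pi)^{-d}\int_{[-\varepsilon,\varepsilon]^d}e^{LK_s(\mathrm i\omega)-\mathrm i\omega\cdot S}\,d\omega .$$
Use (12) and integrate by parts. The boundary terms are exponentially small, so uniformly in $S$,
$$\partial_s\hat f(s,S)=\sum_i\big[R_i(s,S-e_i)\hat f(s,S-e_i)-R_i(s,S)\hat f(s,S)\big]+O(e^{-cL}).\tag{20}$$
The function $f$ satisfies (20) without error when $W\ge0$, and it vanishes when $W=-1$.

Put $\Delta=S-L\xi_s$. Expand $e^{-\mathrm i\omega\cdot\Delta}=1-\mathrm i\omega\cdot\Delta+O(|\omega|^2|\Delta|^2)$, and expand $K_s$ to third order. Odd terms integrate to zero against the Gaussian, so
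$$\hat f(s,S)=\mathcal A_s\big(1+O((1+|\Delta|^2)/L)\big).\tag{21}$$

**Step 2: comparison at time $s_0$.** We show that
$$\sup_S|f(s_0,S)-\hat f(s_0,S)|=O(L^{-d/2-1}).\tag{22}$$
Solve the equation in (11) with $\alpha_{s_0}=\mathrm i\omega$, and set
$$M(s,S)=\exp\Big(\alpha_s\cdot S+L\int_s^{s_0}H_0(s',\alpha_{s'})\,ds'\Big).$$
Then $\partial_s\log M=-LH(s,S/L,\alpha_s)$. So $M(s,S_s)$ is a local martingale up to $\tau$, on any interval where $\alpha_s$ exists. We bound $M$ in the tube $|S/L-\xi_s|\le2\eta$.

First consider $s\in[s_0-\kappa,s_0]$, with $\kappa$ small. Here $\alpha_s$ exists for all $\omega\in[-\pi,\pi]^d$. The analytic map $\alpha_{s_0}\mapsto\alpha_s-\alpha_{s_0}$ is $O(\kappa)$, vanishes at $0$, and has a real derivative there. Hence
$$\operatorname{Im}\alpha_s=\omega+O(\kappa|\omega|),\qquad\operatorname{Re}\alpha_s=O(\kappa|\omega|^2).$$
It follows that $\operatorname{Re}e^{\alpha_s\cdot e_i}=\cos(\omega\cdot e_i)+O(\kappa|\omega|^2)$.

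Near $\xi_{s_0}$, all the $\rho_i$ are nonnegative, and those of a set of jumps generating $\mathbb Z^d$ are bounded below. So $\operatorname{Re}H\le-c|\omega|^2$ for small $\kappa$ and $\eta$. Therefore
$$|M(s,S)|\le e^{-cL(s_0-s)|\omega|^2}.\tag{23}$$

Now fix $\kappa$, and consider $s\le s_0-\kappa$ and $\omega\in[-\varepsilon,\varepsilon]^d$. Differentiation verifies the identity
$$\log M(s,S)=\mathrm iL\omega\cdot\xi_{s_0}+\alpha_s\cdot(S-L\xi_s)+L\int_s^{s_0}\sum_i\rho_i(s',\xi_{s'})\big(e^{\alpha_{s'}\cdot e_i}-1-\alpha_{s'}\cdot e_i\big)ds' .$$
Here $\alpha_{s'}=\mathrm iE_{s'}\omega+O(|\omega|^2)$, with $E_{s'}$ a real invertible matrix. The real part of the right side is thus at most $L|\omega|^2(-c+C\eta+C\varepsilon)$. After decreasing $\eta$ and $\varepsilon$,
$$|M(s,S)|\le e^{-cL|\omega|^2}.\tag{24}$$

Stop at the first of $\tau$, $s_0$, and the exit from the $\eta$-tube. Inside the tube, absorption can occur only before $s_0-\kappa$. For $\omega\in[-\varepsilon,\varepsilon]^d$, optional stopping, Lemma 9, (23) and (24) give
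$$\mathbb E_{\mathbb Q}\big[e^{\mathrm i\omega\cdot S_{s_0}};\tau>s_0\big]=e^{LK_{s_0}(\mathrm i\omega)}+O\big(L^{-1}e^{-cL|\omega|^2}+e^{-cL}\big).$$
For the other $\omega\in[-\pi,\pi]^d$, start the martingale at time $s_0-\kappa$. Then (23) and Lemma 9(a) show that the left side is $O(e^{-cL})$. Fourier inversion proves (22).

**Step 3: the boundary correction.** Let $\varphi=\hat f-f$. For $W\ge0$, (20) gives
$$\partial_s\varphi(s,S)=\sum_iR_i(s,S-e_i)\big[\varphi(s,S-e_i)-\varphi(s,S)\big]+\chi_s\varphi(s,S)+O(e^{-cL}).$$
Here $\chi_s=\sum_i[R_i(s,S-e_i)-R_i(s,S)]$ is bounded and independent of $S$ and $L$.

Run a dual chain $S^*$ from $L\xi_t-we_3$. At elapsed time $s$ it jumps from $S$ to $S-e_i$ at rate $R_i(t-s,S-e_i)$. Its second coordinate $W^*$ starts at $w$. Let $\nu_s$ count its jumps, and put $\Theta_s=1+\nu_s+Ls$. Stop it at the first time $\zeta$ at which
$$W^*=-1\ \text{(a “hit”)},\qquad\text{or}\quad s=t-s_0,\qquad\text{or}\quad\nu\ge\eta'L .$$

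Choose $\eta'$ small, and then $t-s_0$ small compared with $\eta'$. Before $\zeta$, the rates are nonnegative and equal $L\rho_i(t,\xi_t)+O(\Theta_s)$. The third way of stopping has probability $O(e^{-cL})$. The Feynman–Kac formula gives
$$\varphi(t,S_0^*)=\mathbb E\Big[e^{\int_{t-\zeta}^t\chi}\,\varphi(t-\zeta,S^*_\zeta)\Big]+O(e^{-cL}).\tag{25}$$

With the rates frozen at $(t,\xi_t)$, the coordinate $W^*$ steps down at rate $L\rho_1$ and up at rate $L\rho_3$. We have $\rho_1/\rho_3=\varrho$, and $\rho_4=0$ because $y_t=0$. This frozen generator annihilates $\varrho^{W^*}$, and multiplies $\varrho^{W^*/2}$ by $-L(\sqrt{\rho_3}-\sqrt{\rho_1})^2$.

For small $\eta'$ and $c$, the process $\varrho^{W^*/2}e^{c\Theta}$ is therefore a supermartingale for the true dual chain up to $\zeta$. If there is no hit, $\Theta_\zeta$ is at least a constant times $L$. Consequently,
$$\mathbb E[\Theta_\zeta^2;\text{hit}]\le C,\qquad\mathbb E[\varrho^{W^*_\zeta};\text{no hit}]\le Ce^{-cL},\qquad\mathbb E[\Theta_s\varrho^{W_s^*};s<\zeta]\le Ce^{-cLs}.$$
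The true generator applied to $\varrho^{W^*+1}$ is $O(\Theta\varrho^{W^*})$. Dynkin's formula thus yields
$$\Pr(\text{hit})=\varrho^{w+1}+O(1/L).$$

On a hit, $\varphi=\hat f$, and by (21) the integrand in (25) is $\mathcal A_t(1+O(\Theta_\zeta^2/L))$. When $\zeta=t-s_0$, it is $O(\mathcal A_t/L)$ by (22). In the remaining case it is bounded. Hence
$$\varphi(t,S^*_0)=\mathcal A_t\big(\varrho^{w+1}+O(1/L)\big).$$
Subtracting this from (21) finishes the proof. ∎

## 6. Sharp asymptotics

### Proof of Theorem 3

We treat the joint law, with $d=3$. For the law of $V_\tau$, take $d=2$, keep $r=0$, and minimise over $\psi$ only.

Fix a regular $(v,r)$ and put $u=u(v,r)$. For $t$ near $T$, let $\tilde\beta(t)$ be the local minimum over $(\psi',r')$ of $G(t,\psi',r')-r'u/v$. By Lemma 7, it exists and is analytic, and $\tilde\beta'(T)=1/v$. Also $\tilde\beta\le\beta-ru/v$, with equality at $T$. By Lemma 8 and the Schur complement formula,
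$$\tilde\beta''(T)\le\beta''(T)<0,\qquad\det\nabla^2G=\tilde\beta''(T)\det G''\ne0 .\tag{26}$$

The inverse function theorem therefore applies to the equation $\nabla G=(1/v,0,u/v)$. Simple first zeros persist under perturbation. So $\mathcal R_2$ is relatively open, and the extremal depends locally analytically on $(v,u)$. By (19), $I$ is analytic there for $v<1$, and $I(v,\cdot)$ is analytic also for $v=1$. Since $r$ is a subgradient of $I(v,\cdot)$ at $u$, it equals $\partial_uI$ and is determined by $(v,u)$.

To prove uniformity, it suffices to treat sequences with $(j,l)/N$ converging in $\mathcal R_2$. Apply the construction above with $(v,u)=(j,l)/N$, and fix a small $\eta>0$.

For $|t-T|\le\eta$, the minimiser defines a free path with $y_t=0$ and $u_t/v_t=l/j$. The time $t$ is its first positive zero, and this zero is simple. With $L=j/v_t$ we get $L\xi_t=(j,0,l)$, so Proposition 12 applies.

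The density of $\tau$ on the event $\{V_\tau=j,U_\tau=l\}$ is
$$\gamma j\,\mathbb P\big(\tau>t,S_t=(j,0,l)\big)+a\,\mathbb P\big(\tau>t,S_t=(j,1,l)\big).$$
Apply (13) with $\mu=0$, together with (14), Lemma 7 and Proposition 12. The second term is $O(1/N)$ times the first, and the density equals
$$\binom Nj\,\gamma j\,(2\pi j)^{(1-d)/2}\,\frac{1-\varrho(t)}{\sqrt{\det G''(t)}}\;e^{j\tilde\beta(t)-Nt}\,\big(1+O(1/N)\big).$$
Here $\varrho(t)$ and $G''(t)$ are evaluated at the minimiser, and are analytic in $t$.

The exponent has a nondegenerate maximum at $T$. By Laplace's method, the integral over $|t-T|\le\eta$ is the value at $T$ times
$$\sqrt{2\pi/(j|\tilde\beta''(T)|)}\,\big(1+O(1/N)\big).$$
By (26), this is the stated expression. By Lemma 10, applied at the limit point of the sequence, the other times contribute an exponentially smaller amount. ∎

### Proof of Corollary 5

Theorem 3 and Stirling's formula give, for $z/N$ near $z_\infty$,
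$$\mathbb P(Z=z)=N^{-d_0/2}\,\mathcal C(z/N)\,e^{-NI(z/N)}\big(1+O(1/N)\big),\tag{27}$$
with $\mathcal C>0$ and $I$ analytic. We have $I\ge0$, and the control $\sigma\equiv1$ gives $I(z_\infty)=0$. So the gradient of $I$ vanishes at $z_\infty$, and its Hessian there is positive semidefinite.

Sum (27) over $|w|\le R$, and let $N\to\infty$ and then $R\to\infty$. This shows that $\exp(-\frac12w^{\mathsf T}\nabla^2I(z_\infty)w)$ is integrable. Hence the Hessian is positive definite.

The fluid path of $\mathbb P$ crosses $y=0$ transversally. So Lemma 9 gives, for each $\varepsilon>0$,
$$\mathbb P(V_\tau<Nv_\infty/2)=O(1/N),\qquad\mathbb P\big(V_\tau\ge Nv_\infty/2,\ |Z/N-z_\infty|>\varepsilon\big)=O(e^{-cN}).\tag{28}$$
The total mass in (27) thus tends to $1$, which forces $\mathcal C(z_\infty)=\phi(0)$. Taylor expansion now proves part 1.

For small $\varepsilon$ and $|w|\le\varepsilon\sqrt N$, part 1 bounds the summand in part 2 by
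$$CN^{-(d_0+1)/2}(1+|w|^3)e^{-c|w|^2}.$$
Summing and using (28) proves the first assertion of part 2. Gaussian Riemann sums over quadrants have error $O(N^{-1/2})$, which gives the upper bound on the Kolmogorov distance. The lower bound holds because $V_\tau$ has atoms of size at least $cN^{-1/2}$.

For $|w|=O(b_N)$, the error in the exponent in part 1 is $o(b_N^2)$. Part 1 and (28) also give conditional exponential tightness at speed $b_N^2$. This proves the conditional LDP.

If $b_N^2=o(\log N)$, the first event in (28) is negligible at this speed, so the conditioning can be removed. Otherwise, along a subsequence, (18) violates the upper bound for the complement of a large ball. ∎

## 7. Proof of Theorem 4

Consider the first zero $T$ of a free path with $v_T\le1$. There $F\le0$, so (6) gives
$$1\le1/v_T\le1+\gamma\big(2\sigma_T+q\sigma_T^2/\delta-1\big).$$
For $r=0$ this means
$$\sigma_T\ge\underline\sigma:=\frac{\sqrt\delta}{1+\sqrt\delta}.\tag{29}$$

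**Part 1.** Suppose this zero is not simple. By (9), $D(\sigma_T)<0$, which requires $D(0)=1+\gamma-\theta_1-2\theta_2<0$. Also by (9),
$$\tfrac12<-k(\sigma_T)\le\theta(1-\sigma_T).$$
This requires $\theta>\frac12$. When $r=0$, by (29) it requires $\theta>(1+\sqrt\delta)/2$. The assertion about $\mathcal R_2$ follows from (17).

**Part 2.** Suppose that $v_c=1$ and $a+b>\gamma$. Then some free path with $r=0$ has $v_T=1$ at its first zero. By §3.4, it has $\sigma_0<1$.

On $(0,1)$ we have $k\le-(a+b-\gamma)(1-\sigma)$. So $\sigma$ decreases, and by (29) it stays at least $\underline\sigma$ on $[0,T]$. Integrating $\sigma'/\sigma=k$ gives
$$\int_0^T(1-\sigma)\le\varepsilon:=\frac{\log(1/\underline\sigma)}{a+b-\gamma}.$$
Since $n_0\le1$, we get $m_s\le e^{-s+\gamma\varepsilon}\big(1+(1-\sigma_s)/\underline\sigma\big)$. By (8),
$$1=v_T\le e^{\gamma\varepsilon}\big(1-e^{-2/c_0}+\varepsilon/\underline\sigma\big).$$
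Here $c_0=\min(1,\gamma)$, so the inequality fails when $a+b$ is large.

**Part 3.** In each phase, parametrise the extremals by their duration $T$. Then $v=v_T$ and $\beta=\log(v_T/n_T)$ are analytic in $T$, with $dv/dT>0$ and $d\beta/dT=1/v$. By (15), $I$ is analytic in each phase, and
$$I'=\log\frac v{1-v}-\beta,\qquad I''=\frac1{v(1-v)}-\frac1v\frac{dT}{dv}.\tag{30}$$
All quantities below are evaluated at the transition point $T_c$. On the boundary side, (5) gives
$$\frac{dv}{dT}=m,\qquad\frac{d^2v}{dT^2}=-hm+\frac{Dp}2 .$$

On the regular side, let $\partial$ denote differentiation in $\sigma_0$ at fixed time. Since $\partial y\ne0$, the equation $y_T=0$ defines $\sigma_0$ analytically in $T$ near $T_c$. Using $y'=0$ and $y''=-Dp$, we get
$$\frac{d\sigma_0}{dT}=0,\qquad\frac{d^2\sigma_0}{dT^2}=\frac{Dp}{\partial y}.$$

Next apply $\partial$ to (6), written as $n(\delta/\sigma+q)+gv+ky=1$. The coefficient of $\partial\sigma$ is $-y'/\sigma=0$. Also $\partial\log n=\partial\log v$, because $G_\psi=0$. Thus $(m/v+g)\,\partial v+k\,\partial y=0$, that is, $\partial v=-kv\,\partial y$. On the regular side, therefore,
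$$\frac{dv}{dT}=m,\qquad\frac{d^2v}{dT^2}=-hm-kvDp .$$

The first derivatives on the two sides agree. By (9), the second derivatives differ by $Dp(\frac12+kv)=vD^2p/2$. So (30) shows that $I$ is $C^2$ at $v_c$, and
$$I'''(v_c+)-I'''(v_c-)=\frac{pD^2}{2m^3}>0 .\qquad∎$$

## 8. The classical models

**Daley–Kendall.** Here $g=\sigma$, $k=(\sigma-1)^2/2$, $m=n/\sigma$ and $n_0=\sigma_0$. For $\sigma_0\ne1$, differentiation shows that the following are constant along free paths:
$$v+m(2-\sigma),\qquad\log n-\frac2{\sigma-1},\qquad s-2\log\Big|\frac\sigma{\sigma-1}\Big|+\frac2{\sigma-1}.$$
At time $T$, (6) gives $\sigma=(1-m)/v$, so $n=m(1-m)/v$. The first invariant gives $\sigma_0-1=(\sigma-1)(m+v)$. The second gives $\sigma_0=ne^{2v/(m+v)}$, and these two together are (4). The third gives
$$T=2\log(1+v/m)-\frac{2v}{m+v},$$
which proves (3). The case $\sigma\equiv1$ corresponds to $v=v_\infty$ and $m=1-v_\infty$, where (3) and (4) also hold.

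Conversely, a root $m\in(0,1)$ of (4) defines, through these formulas, a free path with $v_T=v$ and $y_T=0$. Since $D>0$, (5) shows that $y$ has at most one positive zero. So this path is an extremal, and the root is unique by Proposition 1.

**Maki–Thompson.** Here $k=0$ and $e^G=(e^{\sigma t}-1)/\sigma^2$ with $\sigma=e^{-\psi}$. The extremal has $\sigma=v_\infty/v$ and $T=2v$. Therefore
$$I(v)=(1-v)\log(1-v)+v\Big(2+\log\frac{v_\infty(1-v_\infty)}v\Big),$$
and the fraction in the first formula of Theorem 3 equals $v\sqrt{2v_\infty-1}/v_\infty$. Both agree with the expressions obtained combinatorially in [6].

## References

1. R. R. Bahadur and R. Ranga Rao, On deviations of the sample mean, *Ann. Math. Statist.* 31 (1960).
2. D. J. Daley and D. G. Kendall, Stochastic rumours, *J. Inst. Math. Appl.* 1 (1965).
3. R. W. R. Darling and J. R. Norris, Differential equation approximations for Markov chains, *Probab. Surveys* 5 (2008).
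4. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
5. J. Hindes, M. Assaf and I. B. Schwartz, Extreme outbreak dynamics in epidemic models, arXiv:2108.00994.
6. E. Lebensztayn, A large deviations principle for the Maki–Thompson rumour model, *J. Math. Anal. Appl.* 432 (2015); arXiv:1411.5614.
7. E. Lebensztayn, F. P. Machado and P. M. Rodríguez, Limit theorems for a general stochastic rumour model, *SIAM J. Appl. Math.* 71 (2011); arXiv:1003.4995.
8. E. Lebensztayn and P. M. Rodriguez, The maximum proportion of spreaders in stochastic rumor models, arXiv:2507.07914.
9. D. P. Maki and M. Thompson, *Mathematical Models and Applications*, Prentice-Hall, 1973.
10. C. E. M. Pearce, The exact solution of the general stochastic rumour, *Math. Comput. Modelling* 31 (2000).
11. B. Pittel, On a Daley–Kendall model of random rumours, *J. Appl. Probab.* 27 (1990).
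12. A. Sudbury, The proportion of the population never hearing a rumour, *J. Appl. Probab.* 22 (1985).
13. S. Wang and G. Yang, Moderate deviations for the Maki–Thompson rumour model, arXiv:2605.08629.
14. R. Watson, On the size of a rumour, *Stochastic Process. Appl.* 27 (1987).
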